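# The incidence coefficients in the Novikov complex are $C^1$-generically rational only up to dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pajitnov proved that the incidence coefficients in the Novikov complex of a Morse map to the circle are rational for a $C^0$-open and dense set of gradients. We determine how far the topology can be strengthened. The theorem holds in every Hölder topology $C^\alpha$ with $\alpha<1$, and in dimensions at most three it holds in the $C^1$ topology. In every dimension at least four it fails in the $C^1$ topology. Over the group ring of the fundamental group the failure is robust: there are $C^1$-open sets of gradients none of which has rational incidence coefficients.

## Introduction

### A. Morse–Novikov theory

Novikov [14] associated a chain complex to a Morse map $f:M\to S^1$ and a gradient of $f$. Its boundary operator counts trajectories between critical points. There may be infinitely many of them, so the matrix entries, called incidence coefficients, are power series. Novikov expected these series to have good analytic properties for a generic gradient, and in particular to have at most exponentially growing coefficients (see [1], and [17] for the various forms of the conjecture).

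Pajitnov [15] showed that they are rational functions for a set of gradients which is open and dense in the $C^0$ topology. In [16] he proved the corresponding statement over the group ring of $\pi_1M$. There rationality means membership in the image of a noncommutative localization, which is also studied in [7]. Burghelea and Haller [4] obtained the exponential estimate under a hypothesis on the volume growth of the descending manifolds.

The perturbations used in [15, 16] are uniformly small, but nothing is said about their derivatives. This leaves the question whether rationality is generic, or at least dense, in the finer topologies of smooth dynamics. We show that Pajitnov's theorem holds for all exponents below one, and that at exponent one the answer depends on the dimension.

### B. Statement of the main theorem

Let $M$ be a closed connected $n$-manifold, $G=\pi_1M$, and $f:M\to S^1$ a Morse map with critical set $S(f)$. We assume that $\xi=f_*:G\to\mathbf Z$ is onto. The case of any $\xi\neq0$ reduces to this one by lifting $f$ to a covering of the circle. Let $\mathcal Gt(f)$ be the set of $C^\infty$ gradients of $f$ whose ascending and descending manifolds are transversal.

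Let $\Lambda$ be the ring of series $\sum n_gg$ having, for each $c$, only finitely many nonzero terms with $\xi(g)\ge c$. Choose lifts of the critical points to the universal covering, and orient their descending manifolds. For $v\in\mathcal Gt(f)$ and $\operatorname{ind}x=\operatorname{ind}y+1$ put
$$N(x,y;v)=\sum_{g\in G}n_g\,g\in\Lambda,\qquad \nu(x,y;v)=\sum_{g\in G}n_g\,t^{-\xi(g)}\in\mathbf Z((t)),$$
where $n_g$ is the algebraic number of trajectories from $\tilde x$ to $g\tilde y$. The series $\nu$ is the coefficient studied in [15].

An element of $\Lambda$ is *rational* if it equals $a(1-A)^{-1}b$, where $a$ is a row, $b$ a column and $A$ a square matrix over $\mathbf ZG$, and the entries of $A$ are supported in $\{\xi<0\}$. If $N$ is rational, then $\nu=P(t)/t^mQ(t)$ with $P,Q\in\mathbf Z[t]$ and $Q(0)=1$.

A group is *large* if some subgroup of finite index maps onto a nonabelian free group.

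**Main Theorem.** *For every $f$ there is a $C^0$-open subset $\mathcal Gt_1(f)\subset\mathcal Gt(f)$ with the following properties.*

1. *If $v\in\mathcal Gt_1(f)$, then all $N(x,y;v)$ and $\nu(x,y;v)$ are rational. They do not change under $C^0$-small perturbations of $v$ supported outside a given neighborhood of $S(f)$.*
2. *$\mathcal Gt_1(f)$ is dense in the $C^\alpha$ topology for every $\alpha<1$.*
3. *If $n\le3$, then $\mathcal Gt_1(f)$ is dense in the $C^1$ topology.*

*On the other hand:*

4. *Let $n\ge4$. For every $M$ and $\xi$ there are a Morse map $f$ inducing $\xi$, critical points $x,y$ of indices $2,1$, and a nonempty $C^1$-open set $\mathcal O\subset\mathcal Gt(f)$ such that:*

   *(a) if $G$ is large, then $N(x,y;v)$ is not rational for any $v\in\mathcal O$;*

   *(b) for any $G$, the gradients for which $\nu(x,y;v)$ is transcendental over $\mathbf Q(t)$ are dense in $\mathcal O$.*

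**Remark.** A $C^1$-open set is open in every $C^r$ topology with $r\geq 1$. Thus (4a) shows that the theorem of [16] fails in all these topologies even if one asks for density alone. It applies, for example, to the product of a surface of genus two with any closed manifold of dimension at least two. △

### C. Remaining questions

Two cases are not settled here. In dimensions at least four we do not know whether the gradients with rational $\nu$ are $C^1$-dense; by (4b) they need not contain an open dense set. In dimension three we say nothing about $C^r$ with $r\geq2$.

The proof of (3) uses the standard form of a gradient near its zeros, which is part of the definition in [15]. We make no such claim for Riemannian gradients with arbitrary eigenvalues.

### D. Remarks on the contents of the paper

In §1 we give a criterion for rationality. It is a simplified form of the ranging systems of [15, §4], in the spirit of Conley's index pairs [5].

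In §2 we prove (2) by pushing level sets towards the skeleta of a fine triangulation. This idea goes back to Smale and to Shub and Sullivan [19], and underlies the quick flows of [15]. What is added is a polynomial estimate of general position in the presence of critical points.

In §3 we prove (3). The connecting lemmas of Hayashi [11] and of Bonatti and Crovisier [2] turn a recurrent separatrix into a homoclinic loop. The loop is then turned into a trap, as in Shilnikov's bifurcation [18].

In §4 we prove (4). We build a blender in the sense of Bonatti and Díaz [3] inside a flow of Lorenz type [10]. Irrationality is detected by the rank of a Hankel matrix, as in the theory of noncommutative rational series [8].

### E. Remarks on the terminology

As in [15, Definition 1.1], a *gradient* is a $C^\infty$ vector field $v$ such that $df(v)>0$ off $S(f)$ and such that each critical point has a *standard chart*. This is a chart $(z_-,z_+)$ in which $f$ is a diagonal quadratic form plus a constant, negative in $z_-$ and positive in $z_+$, and $-v=(z_-,-z_+)$.

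A *trajectory* is an integral curve of $-v$. By the Kupka–Smale theorem, any gradient can be made transversal, with all closed orbits hyperbolic, by a $C^\infty$-small perturbation away from $S(f)$. We put $d=n-1$. The sign △ ends a definition, remark or construction.

## §1. Filtrations and rationality

### A. The descent map

We may assume $S(f)\ne\emptyset$. Choose one regular value between each two consecutive critical values on the circle. Let $V$ be the union of the corresponding levels, and let $r$ be their number.

For a gradient $v$ and $p\in S(f)$, let $U_p\subset V$ be the ascending sphere of $p$ in the level just above $p$. Let $S_p\subset V$ be the descending sphere in the level just below. Their dimensions are $d-\operatorname{ind}p$ and $\operatorname{ind}p-1$. Put $U=\bigcup U_p$. The *descent map* $D:V\setminus U\to V$ sends a point to the next intersection of its trajectory with $V$.

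In a standard chart, the passage from $|z_+|=1$ to $|z_-|=1$ is
$$(z_-,z_+)\mapsto(z_-/|z_-|,\ |z_-|\,z_+).$$
Hence, with distances truncated at $1$, there is a constant $C$ such that
$$\|dD(z)\|\le C/\operatorname{dist}(z,U),\qquad \operatorname{dist}(D(z),S_p)\le C\operatorname{dist}(z,U_p)\quad(\operatorname{ind}p>0).\tag{1.1}$$

The relation
$$\mathcal R=\operatorname{graph}(D)\cup\bigcup_p\,U_p\times S_p\ \subset V\times V$$
is compact. We use repeatedly the following standard semicontinuity property (compare [15, 1.7 and §5]). *If a gradient $w$ is $C^0$-close to $v$, then $\mathcal R(w)$, $U_p(w)$ and $S_p(w)$ lie in prescribed neighborhoods of $\mathcal R(v)$, $U_p(v)$ and $S_p(v)$.*

### B. Filtrations

**Definition 1.1.** A *filtration* for $v$ is a sequence of compact subpolyhedra
$$\emptyset=A_0\subset A_1\subset\dots\subset A_n=V$$
such that for every $l$:

(F1) $D(A_l\setminus U)\subset\operatorname{Int}A_l$;

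(F2) $S_p\subset\operatorname{Int}A_l$ and $U_p\cap A_l=\emptyset$ whenever $\operatorname{ind}p=l$.

We let $\mathcal Gt_1(f)$ be the set of transversal gradients which have a filtration. △

If $U_p$ meets $A_l$, then $\operatorname{ind}p<l$. So the conditions imply $\mathcal R(A_l)\subset\operatorname{Int}A_l$. By semicontinuity, a filtration for $v$ is also a filtration for all $C^0$-close gradients. In particular $\mathcal Gt_1(f)$ is $C^0$-open.

**Proposition 1.2.** *Assertion (1) of the Main Theorem holds.*

*Proof.* Let $l=\operatorname{ind}y$, and denote preimages in the universal covering by a tilde. Let $X=\tilde A_{l+1}/\tilde A_l$, with a disjoint base point if $A_l=\emptyset$.

Define $\Phi:X\to X$ to be the lifted descent map where that is defined, and the base point elsewhere. It is well defined by (F1). It is continuous: if $z\in A_{l+1}\cap U_p$, then $\operatorname{ind}p\le l$, so the points near $z$ at which $D$ is defined are sent close to $S_p\subset\operatorname{Int}A_l$.

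The cellular complex $C_*(\tilde A_{l+1},\tilde A_l)$ is finite and free over $\mathbf ZG$. The map $\Phi$ is equivariant and sends each level to the next one. Choose an equivariant cellular approximation with the same property, and let $T$ be its chain map. Take as a basis the lifts of cells lying in a fixed half-open interval of heights of length one. Then the matrix of $T^r$ has entries supported in $\{\xi=-1\}$.

The descending sphere of $\tilde x$ lies in $\tilde A_{l+1}$ and gives an $l$-cycle $\sigma$. The ascending spheres of the points $g\tilde y$ are cooriented of codimension $l$ and miss $\tilde A_l$. Collapsing the complement of their tubular neighborhoods gives an equivariant map from $X$ to a wedge of $l$-spheres indexed by $G$. Let $c$ be the resulting cocycle with values in $\mathbf ZG$.

A trajectory from $x$ to $y$ meets $V$ only in $A_{l+1}$, and never in $A_l$, because $A_l$ is forward invariant and misses $U_y$. Computing degrees as sums of local degrees, we see that $c(T^k\sigma)$ counts, with signs and classes in $G$, the trajectories from $x$ to $y$ which cross $V$ exactly $k+1$ times. Thus
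$$N(x,y;v)=\sum_{k\ge0}c(T^k\sigma)=c\big((1-T^r)^{-1}(1+T+\dots+T^{r-1})\sigma\big),$$
which is rational.

If $w$ is close to $v$ and equals $v$ near $S(f)$, the segment from $v$ to $w$ consists of gradients with the same filtration. Along it $\Phi$, $S_x$ and $U_y$ vary continuously. So the elements $c(T^k\sigma)$ do not change. □

### C. Chains

**Definition 1.3.** An *$\varepsilon$-chain* is a sequence $z_0,\dots,z_k$ in $V$, with $k\geq0$, such that each pair $(z_i,z_{i+1})$ is at distance less than $\varepsilon$ from $\mathcal R$. For compact sets $Y,Y'\subset V$ we write $Y\rightsquigarrow Y'$ if for every $\varepsilon>0$ some $\varepsilon$-chain starts within $\varepsilon$ of $Y$ and ends within $\varepsilon$ of $Y'$. △

By semicontinuity, this relation passes to limits when the gradient and the two sets converge.

**Lemma 1.4.** *If there are no $p,q$ with $\operatorname{ind}p\le\operatorname{ind}q$ and $S_p\rightsquigarrow U_q$, then $v$ has a filtration.*

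*Proof.* For $0<l<n$ let $R_l$ be the set of endpoints of $\varepsilon$-chains starting within $\varepsilon$ of some $S_p$ with $\operatorname{ind}p\le l$. These sets are open and increase with $l$. For small $\varepsilon$, the set $R_l$ misses every $U_q$ with $\operatorname{ind}q\ge l$.

The compact set $\mathcal R(\overline{R_l})\cup\bigcup_{\operatorname{ind}p\le l}S_p$ lies in $R_l$. Inductively, take for $A_l$ a polyhedral neighborhood in $R_l$ of the union of this set with $A_{l-1}$. □

## §2. Density in the Hölder topologies

Fix a gradient $v$. In this section $m$ is a large integer. The letters $C,c,c_1,\dots$ denote constants independent of $m$.

### A. Quantitative general position

A subset of $V$ has *size* $(k,E)$ if for every $\eta\in(0,1)$ it can be covered by at most $E\eta^{-k}$ balls of radius $\eta$.

Choose vector fields $Y_1,\dots,Y_q$ spanning each tangent space of $V$. Let $\theta_s$ be the time-one map of $\sum s_iY_i$. We choose $s$ uniformly at random in the ball of radius $1/m$.

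**Lemma 2.1.** *If $X,X'$ have sizes $(k,E)$, $(k',E')$ and $k+k'<d$, then the probability that $\operatorname{dist}(\theta_sX,X')\le\eta$ is at most $CEE'm^d\eta$.*

*Proof.* The maps $s\mapsto\theta_s(z)$ are submersions near $0$, uniformly in $z$. Hence a given ball of radius $\eta$ is moved within $\eta$ of another with probability at most $C(m\eta)^d$. There are at most $EE'\eta^{-k-k'}$ pairs of balls to consider. □

### B. A flow towards the skeleta

Fix a smooth triangulation of $V$ with ordered vertices, and take its edgewise subdivision of order $m$ [6]. It has at most $Cm^d$ simplices. In the original affine coordinates, these are copies of finitely many simplices scaled by $1/m$.

Let $\lambda_1\ge\dots\ge\lambda_{d+1}$ be the barycentric coordinates of a point in decreasing order. For $1\le l\le d$ put
$$\rho_l=\lambda_{l+1}/\lambda_1,\qquad K_l=\{\rho_l=0\},\qquad K_l^*=\{\rho_l=1\}.$$
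Thus $K_l$ is the $(l-1)$-skeleton and $K_l^*$ is the dual $(d-l)$-skeleton. They have sizes $(l-1,Cm^d)$ and $(d-l,Cm^d)$. The sets $\{\rho_l\le\delta\}$ and $\{\rho_l\ge1-\delta\}$ lie within $C\delta$ of $K_l$ and $K_l^*$ respectively.

**Lemma 2.2.** *For $0<\delta<1/4$ there is a smooth vector field $Z$ on $V$ with*
$$\|Z\|_{C^0}\le Cm^{-1}\log(1/\delta),\qquad\|Z\|_{C^1}\le C\log(1/\delta),$$
*whose time-one map $\Psi$ sends $\{\rho_l\le1-\delta\}$ into $\{\rho_l<\delta\}$ for all $l$.*

*Proof.* On each simplex consider the field
$$\dot\lambda_i=\lambda_i\Big(\lambda_i-\sum_j\lambda_j^2\Big).$$
It is tangent to the faces, and the formulas agree on common faces. So it defines a field $Z_0$ on $V$ of norm at most $C/m$ and Lipschitz constant at most $C$.

Its flow preserves the order of the coordinates, and $\dot\rho_l=-\lambda_1\rho_l(1-\rho_l)$. Since $\lambda_1\ge1/n$, the function $\log(\rho_l/(1-\rho_l))$ decreases at rate at least $1/n$. Hence $n(2\log(1/\delta)+1)Z_0$ has the required properties, apart from smoothness. A sufficiently good smoothing retains them, since they are inclusions of compact sets in open sets. □

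### C. Proof of assertion (2)

We choose two diffeomorphisms $\theta,\theta'$ of the form $\theta_s$ with $|s|\le1/m$. Throughout, $1\le l\le d$.

By Lemma 2.1 there are $\eta_1=m^{-c_1}$ and $\theta$ such that
$$\operatorname{dist}(\theta K_l,U_p)\ge\eta_1\quad\text{whenever }\operatorname{ind}p\ge l.\tag{2.1}$$
Likewise there is $\eta_2=m^{-c_2}\le\eta_1$ such that, with probability greater than $1/2$,
$$\operatorname{dist}(\theta'S_p,K_l^*)\ge\eta_2\quad\text{whenever }\operatorname{ind}p\le l.\tag{2.2}$$
Put $\eta_3=\eta_2/m$ and
$$X_l=D\big(\{z\in\theta K_l:\operatorname{dist}(z,U)\ge\eta_3\}\big).$$
By (1.1), $X_l$ has size $(l-1,m^c)$. So there is $\eta_4=m^{-c_4}$ such that, with probability greater than $1/2$,
$$\operatorname{dist}(\theta'X_l,K_l^*)\ge\eta_4\quad\text{for all }l.\tag{2.3}$$
Choose $\theta'$ satisfying both (2.2) and (2.3). Put
$$\delta=\eta_3\eta_4/m,\qquad A_l=\{\rho_l\le\delta\}.$$

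We claim that $\theta'D\theta(A_l)$ misses $\{\rho_l\ge1-\delta\}$. A point $z\in\theta A_l\setminus U$ is within $C\delta$ of some $z_0\in\theta K_l$. There are two cases.

- If $\operatorname{dist}(z_0,U)\ge\eta_3$, then by (1.1) the point $D(z)$ is within $C\delta/\eta_3=C\eta_4/m$ of $X_l$. Apply (2.3).
- Otherwise $z_0$ is within $\eta_3$ of some $U_p$, and $\operatorname{ind}p<l$ by (2.1). Then $D(z)$ is within $C\eta_2/m$ of $S_p$. Apply (2.2).

This proves the claim for large $m$.

Now modify $v$ in fixed collars of $V$. Write $v=a\,\partial_\tau$ in a collar, where $\tau$ is the height and $a>0$. Replacing $v$ by $a(\partial_\tau-\kappa(\tau)Y)$, where $\kappa$ is a bump function of integral one, inserts the time-one map of a field $Y$ on $V$ into the descent. It does not change $df(v)$.

Insert $\theta$ just below $V$. Insert $\theta'$, followed by the map $\Psi$ of Lemma 2.2, just above $V$. The new gradient $w$ has descent map $\Psi\theta'D\theta$ and spheres $\theta^{-1}U_p$ and $\Psi\theta'S_p$. The claim gives (F1), while (2.1) and (2.2) give (F2).

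Since $\log(1/\delta)\le C\log m$, we have
$$\|w-v\|_{C^0}\le Cm^{-1}\log m,\qquad \|w-v\|_{C^1}\le C\log m.$$
By interpolation $\|w-v\|_{C^\alpha}\le Cm^{\alpha-1}\log m$, which tends to zero. A further $C^\infty$-small perturbation makes $w$ transversal and keeps the filtration. □

## §3. Density in the $C^1$ topology in dimensions at most three

For $C^1$-close gradients the components of the spheres $S_p$ and $U_p$ correspond naturally, and we give them the same names.

### A. Connecting invariant manifolds

We use the following two theorems. In both, $X$ is a $C^1$ vector field on a closed manifold.

**(I)** (Bonatti–Crovisier [2]; for vector fields see [9].) *Suppose that all zeros and closed orbits of $X$ are hyperbolic, and that $z'$ can be reached from $z$ by pseudo-orbits with arbitrarily small jumps. Then there are fields $Y$, arbitrarily $C^1$-close to $X$, for which $z'$ lies on the forward orbit of $z$.*

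**(II)** (Hayashi [11], in the uniform form of Wen [20].) *Let $z$ be neither a zero nor a periodic point of $X$, and let $\mathcal U$ be a $C^1$ neighborhood of $X$. There are $\tau,\delta_0>0$, $\rho>1$ and a neighborhood $\mathcal U_0$ of $X$ with the following property. Let $Y\in\mathcal U_0$, let $\delta\le\delta_0$, and let $z_1,z_2$ lie outside the tube $\bigcup_{0\le t\le\tau}Y_t(B(z,\delta))$. Suppose that the forward orbit of $z_1$ and the backward orbit of $z_2$ both meet $B(z,\delta/\rho)$. Then some field in $\mathcal U$, equal to $Y$ outside the tube, has $z_2$ on the forward orbit of $z_1$.*

**Lemma 3.1.** *Let $v$ be a gradient whose closed orbits are hyperbolic. Let $S\subset S_p$ and $U'\subset U_q$ be components with $S\rightsquigarrow U'$. Then there are gradients arbitrarily $C^1$-close to $v$ which have a trajectory from $p$ to $q$ through $S$ and $U'$.*

*Proof.* By compactness there are $z\in S$ and $z'\in U'$ such that $z'$ is reached from $z$ by pseudo-orbits of $X=-v$ with arbitrarily small jumps. We may assume that they lie on different trajectories.

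Apply (II) at $z'$. Then apply it at $z$, with the neighborhood $\mathcal U_0$ just obtained in the role of $\mathcal U$. Choose the two tubes so thin that they are disjoint and avoid both the backward orbit of a point preceding $z$ and the forward orbit of a point beyond the tube of $z'$.

Take $Y$ as in (I), very close to $X$. Its local unstable manifold at $p$ passes close to $z$, and its local stable manifold at $q$ passes close to $z'$. The lemma at $z$ joins the unstable manifold to $z'$, and the lemma at $z'$ then joins it to the stable manifold. We obtain a $C^1$ field $Z$ with the required orbit and with $\|Z+v\|_{C^1}\le\varepsilon$, where $\varepsilon$ is as small as we wish.

It remains to replace $Z$ by the negative of a gradient. After conjugation by a diffeomorphism close to the identity, the zeros of $Z$ are the points of $S(f)$. Let $Z^j\to Z$ be smooth $C^1$ approximations with these zeros. Let $\chi_j$ be a standard cutoff equal to $1$ within $1/j$ of $S(f)$ and to $0$ beyond $2/j$. Put
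$$Z_j=-v+(1-\chi_j)(Z^j+v).$$
Then $\|Z_j+v\|_{C^1}\le C\varepsilon$, with $C$ independent of $j$. Since $df(v)\ge c\operatorname{dist}(\cdot,S(f))^2$, the field $-Z_j$ is a gradient.

The fields $Z_j$ converge to $Z$ uniformly, and in $C^1$ away from $S(f)$. Their local invariant manifolds are Lipschitz graphs with uniform constants, and hence converge to those of $Z$. So the two invariant manifolds come arbitrarily close to each other in a fixed flow box on the connecting orbit. A small smooth perturbation in this box joins them. □

### B. Trapping a separatrix

**Lemma 3.2.** *Let $\operatorname{ind}p=1$, and suppose that the trajectory through a point $S\in S_p$ returns to $p$. Then there are gradients arbitrarily $C^1$-close to $v$ for which $S\rightsquigarrow U$ is false.*

*Proof.* Rescale a standard chart so that the ball of radius $2$ meets the loop only in its two local rays. The loop leaves along the positive $z_-$-axis. Let $g$ be the holonomy along the loop from the section $\{z_-=1\}$, with coordinate $z_+$, to the cylinder $\{|z_+|=1\}$. Let $a$ be the $z_-$-coordinate of $g$. Then $a(0)=0$, and $a$ is $C$-Lipschitz near $0$.

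Inside the unit ball, change the equations to
$$\dot z_-=z_-,\qquad\dot z_+=-\big(1+\varepsilon\beta(\log|z|)\big)z_+.$$
Here $\beta$ has compact support in $(-\infty,0)$, takes values in $[0,1]$, satisfies $|\beta'|\le1$, and equals $1$ on an interval of length $L$. The change has $C^1$ norm $O(\varepsilon)$, uniformly in $L$. It gives a gradient, and affects neither $g$ nor the loop.

A trajectory entering with $z_-=a>0$ very small spends time at least $L/2$ in the region where $\beta=1$. It therefore reaches $\{z_-=1\}$ with
$$|z_+|\le\kappa a,\qquad\kappa=e^{-\varepsilon L/2}.$$
Choose $L$ so that $6C\kappa\le1$.

A perturbation of size $O(\eta)$ in a flow box on the loop replaces $a$ by $a+\eta$ near $0$. On the disc
$$\Omega=\{z_-=1,\ |z_+|\le3\kappa\eta\}$$
the new function takes values in $[\eta/2,3\eta/2]$. So for small $\eta$ the return map sends $\Omega$ into $\{|z_+|\le3\kappa\eta/2\}$, which lies in its interior.

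The separatrix passes through the center of $\Omega$. The forward orbit of $\Omega$ is a compact trapping region containing no critical point, and so it misses $U$. Chains from $S$ with small jumps stay in it. □

### C. Proof of assertion (3)

Let $n\le3$. Then every critical point which is not an extremum has index $1$ or $n-1$.

For a gradient $v$, let $\Gamma(v)$ be the finite set of pairs $(S,U')$ of components of descending and ascending spheres with $S\rightsquigarrow U'$. By semicontinuity, $\Gamma(w)\subset\Gamma(v)$ for $w$ near $v$. In any nonempty $C^1$-open set of gradients, choose $v$ with $\Gamma(v)$ minimal. Then $\Gamma$ is constant on a neighborhood $\mathcal U$ of $v$. We show that the gradients in $\mathcal U$ satisfy the hypothesis of Lemma 1.4.

*Step 1. There is no $q$ with $S_q\rightsquigarrow U_q$.*

Otherwise both spheres are nonempty, so $q$ has index $1$ or $n-1$. Replacing $(f,v)$ by $(-f,-v)$ if necessary, we assume that the index is $1$. Take a pair $(S,U')\in\Gamma$ belonging to $q$, and a gradient in $\mathcal U$ with hyperbolic closed orbits. Lemmas 3.1 and 3.2 give a gradient in $\mathcal U$ for which $S\rightsquigarrow U'$ is false. This contradicts the constancy of $\Gamma$.

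*Step 2. There are no $p,q$ with $\operatorname{ind}p\le\operatorname{ind}q$ and $S_p\rightsquigarrow U_q$.*

Otherwise $1\le\operatorname{ind}p\le\operatorname{ind}q\le n-1$. So either $\operatorname{ind}p=1$ or $\operatorname{ind}q=n-1$, and by symmetry we assume the former. Let $(S,U')\in\Gamma$ be a corresponding pair. Here $S$ is a single point.

By Lemma 3.1 there is $w\in\mathcal U$ for which the successive descents $z_0=S,z_1,\dots,z_k$ end with $z_k\in U'$. The sphere $U_q$ has positive codimension. Perturbing $w$ just below $z_k$, we obtain gradients $w_j\to w$ for which $z_0,\dots,z_k$ are unchanged but $z_k\notin U(w_j)$. Let $z^j$ be the descent of $z_k$ under $w_j$. The points $z^j$ accumulate on $S_q(w)$.

We still have $S\rightsquigarrow U'$ for $w_j$. A chain from $S$ with sufficiently small jumps must first follow $z_0,\dots,z_k,z^j$. Hence $z^j\rightsquigarrow U'$ for $w_j$. In the limit, $S_q\rightsquigarrow U'$ for $w$, contrary to Step 1.

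By Lemma 1.4, every transversal gradient in $\mathcal U$ belongs to $\mathcal Gt_1(f)$. □

## §4. Robustly irrational incidence coefficients

### A. The rank of a rational series

Let $G_0\subset G$ have finite index, and let $\varphi:G_0\to F$ be a homomorphism to a free group with a fixed basis. For $N=\sum n_gg\in\Lambda$ and $\omega\in F$, put
$$N_\omega=\sum_{g\in G_0,\ \varphi(g)=\omega}n_g\,t^{-\xi(g)}\in\mathbf Z((t)).$$

**Lemma 4.1.** *If $N$ is rational, then the matrix $(N_{\omega\omega'})$, indexed by positive words $\omega,\omega'$, has finite rank over $\mathbf Q((t))$.*

*Proof.* Expanding $a(1-A)^{-1}b$ writes $N$ as a sum over the paths from an initial to a final vertex in a finite directed graph. Each edge has a label $g\in G$ and an integer coefficient $k$; give it the weight $kt^{-\xi(g)}$. Every cycle has positive degree in $t$, so all the sums below converge.

Replace each vertex by its copies indexed by $G_0\backslash G$. Using coset representatives, relabel the edges by elements of $G_0$, keeping their weights. Apply $\varphi$ to the labels. Then subdivide the edges, giving the extra edges weight $1$, until each label is $1$, a basis element or its inverse. Now $N_\omega$ is the total weight of the paths with label $\omega$ between two fixed vertices.

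A path with label $\omega\omega'$ traces a walk from $1$ to $\omega\omega'$ in the Cayley tree of $F$. This walk must visit $\omega$. Cutting at the first visit gives
$$N_{\omega\omega'}=\sum_q\alpha_q(\omega)\beta_q(\omega'),$$
where $q$ runs over the vertices of the graph. □

If $G$ is large, we may assume that $\varphi$ maps onto a free group of rank three. There are then $a,b,c\in G_0$ with $\xi<0$ whose images form a basis. Indeed, if $\xi$ is nonzero on $\ker\varphi$, we adjust arbitrary lifts of a basis by elements of the kernel. Otherwise $\xi|G_0$ is a nonzero character of $F$, and Nielsen moves give a basis on which it is negative.

If $G$ is not large, let $a,b,c$ be any elements with $\xi<0$.

### B. The model

We assemble a function and a gradient from four kinds of pieces.

A *tube* is a product $D^d\times[0,1]$ with the vertical field. It can join two discs in level sets by any diffeomorphism, with any positive drop of the function. A *sink* is a neighborhood of a local minimum.

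A *birth pair* is the standard modification of $\mathbf R^d\times[0,1]$, with compact support, which creates critical points of indices $2$ and $1$ joined by one trajectory (see [13, §§5, 8]). The closure of the descending manifold of the upper point meets the bottom in an arc. The closure of the ascending manifold of the lower point meets the top in a $(d-1)$-disc, bounded by the ascending sphere of the upper point.

A *splitter* is a neighborhood of a point of index one. For $f=-z_-^2+|z_+|^2$, the passage from level $1$ to the two sheets of level $-1$ sends $z_+$ to $|z_-|z_+/|z_+|$. Write $z_+=(z_1,z')$. On the part $z_1>0$ of the upper level use the coordinates
$$u=z_-z_1/|z_+|,\qquad\zeta=z'/z_1.$$
The passage then becomes $(u,\zeta)\mapsto|u|(1,\zeta)$. On the two lower sheets use the coordinates $(\pm z_1,z'/\mu(z_1))$, where $\mu$ is smooth and positive, $\mu(s)\ge s$, and $\mu(s)=s$ for $s\ge1/8$. In these coordinates the splitter cuts a box along $u=0$ and maps each half by
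$$(u,\zeta)\mapsto(u,\chi(u)\zeta),\qquad 0<\chi\le1,\qquad\chi(u)=1\ \text{ for }|u|\ge1/8.$$

**Construction 4.2.** Let $B$ be the unit ball of $\mathbf R^{n-3}$. Consider the box
$$Q=[-10,10]\times[-10,10]\times B$$
with coordinates $(u,h,s)$. We call $h$ the *height*. All pieces are taken slightly larger than the sets they are to carry.

Use five splitters to cut $Q$ along $u=-4,-2,0,2,4$. Send the two outer slabs to sinks. Name the four inner slabs $a,b,c,e$. Their centers are $u_a=-3$, $u_b=-1$, $u_c=1$, $u_e=3$.

For $i=a,b,c$, return the slab $i$ to $Q$ through a tube, by the map
$$R_i(u,h,s)=\big(8(u-u_i),\ \phi_i(h),\ O_is/100+s_i\big).$$
Here $O_i$ is the identity or a reflection, and
$$\phi_a(h)=\tfrac34h-1,\qquad\phi_b(h)=\tfrac34h+1.$$
The function $\phi_c$ equals $2h$ for $|h|\le3$, has derivative in $[1/4,2]$, and maps $[-10,10]$ into $(-9,9)$. The points $s_a,s_b,s_c$ and a fourth point $s_0$ have norm at most $1/2$ and mutual distances at least $1/10$.

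Send the slab $e$ into a birth pair $(x',y)$, where $\operatorname{ind}y=1$. Do this so that the ascending disc of $y$, traced back through the tube, meets $Q$ in $\{u=3,\ 1\le h\le2\}$. Send the bottom of this birth pair to a sink.

Finally take a birth pair $(x,y')$, where $\operatorname{ind}x=2$. Carry the descending arc of $x$ by a tube to the segment $\{|u|\le8,\ h=0,\ s=s_0\}$ in $Q$.

The result is a thickened graph with three independent cycles. Scale the function on the pieces so that its drop around the cycle $i$ is $-\xi(i)$. Embed the graph in $M$ so that the cycles represent $a,b,c$. Choose the $O_i$ according to the orientation characters of these loops, so that the embedding extends to the thickening.

The circle-valued function induces the restriction of $\xi$. It therefore extends to a Morse map $f$ inducing $\xi$. The vector field extends to a gradient $v_0$ by a partition of unity. △

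### C. Horizontal curves and vertical discs

Fix a small $\eta>0$. A *horizontal curve* is the graph of an $\eta$-Lipschitz $C^1$ map
$$u\mapsto(h,s),\qquad|u|\le5.$$
A *vertical disc* is the graph of an $\eta$-Lipschitz map
$$s\mapsto(u,h)\in[-\tfrac92,\tfrac92]\times[-\tfrac52,\tfrac52],\qquad s\in B.$$
The height is constant up to $O(\eta)$ on each of them.

For a horizontal curve $\Gamma$ and a vertical disc $\Delta$, the contraction principle gives a unique pair of points $P\in\Gamma$, $P'\in\Delta$ with the same $u$ and $s$. We call $h(P)-h(P')$ the *gap*. Its absolute value equals $\operatorname{dist}(\Gamma,\Delta)$ up to a factor $1+O(\eta)$.

Let $\mathcal O$ consist of the transversal gradients in a sufficiently small $C^1$ neighborhood of $v_0$. Every $v\in\mathcal O$ has the following properties.

(M1) For $i=a,b,c$, the return map is defined on $C_i=Q\cap\{|u-u_i|\le3/4\}$. It is $C^1$-close to $R_i$, with an error much smaller than $\eta$. We still denote it by $R_i$.

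(M2) A trajectory starting in $Q\setminus C_i$ which enters the tube $i$ returns to $Q$ with $|u|>5$. Trajectories with $|u|>5$ go to the sinks. Those entering the tube $e$ end at $x'$, at $y$ or at a sink.

(M3) The trajectories leaving $x$ end at $y'$ or reach $Q$. Their first intersections with $Q\cap\{|u|\le5\}$ form a horizontal curve $\Gamma_0$.

(M4) The ascending sphere of $x'$, traced back through the tube $e$, meets $Q$ in two vertical discs $\Delta_1,\Delta_2$, close to $\{u=3,\ h=1\}$ and $\{u=3,\ h=2\}$. Let $\Gamma$ be a horizontal curve missing both. The algebraic number of trajectories going from $\Gamma$ directly through the tube $e$ to $y$ is $1$ if $\Gamma$ passes above $\Delta_1$ and below $\Delta_2$, and $0$ otherwise. Here $\Gamma$ is oriented by $u$, and the orientation at $y$ is suitably chosen.

For (M1)–(M3) and the first part of (M4), use the $C^1$ dependence of compact parts of invariant manifolds and of transition maps on the field. Near the critical points only the semicontinuity of §1.A is needed.

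For the count in (M4), restrict $\Gamma$ to $|u-3|\le1/2$ and let it descend to a level between $x'$ and $y$. There the ascending sphere of $y$ is a closed hypersurface. The intersection number with it is unchanged as $\Gamma$ moves without meeting $\Delta_1\cup\Delta_2$. By sliding $\Gamma$ in the $h$ direction and then straightening it, we reduce to straight segments at heights $0$, $3/2$ and $3$. For these the count is evident for $v_0$, and it persists under small perturbations.

The map $R_i$ expands $u$ by $8$, multiplies $h$-distances by a factor in $[1/4,2]$, and contracts $s$ by $100$, up to small errors. The usual graph transforms therefore apply.

- If $\Gamma$ is horizontal, so is $\Gamma i=R_i(\Gamma\cap C_i)\cap\{|u|\le5\}$. Its height is the image of the height of $\Gamma$ under $\phi_i$, up to $O(\eta)$.
- If $\Delta$ is vertical, so is $R_c^{-1}\Delta$. So is $R_b^{-1}\Delta$ if $\Delta$ has a point with $h\ge0$, and so is $R_a^{-1}\Delta$ if $\Delta$ has a point with $h\le0$.

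The last assertions hold because $\phi_b^{-1}[0,\frac52]=[-\frac43,2]$ and $\phi_a^{-1}[-\frac52,0]=[-2,\frac43]$. This overlap is the blender property.

For a word $\omega$ in $a,b,c$, let $\Gamma(\omega)$ be obtained from $\Gamma_0$ by applying its letters from left to right. By transversality, $\Gamma(\omega)$ misses $\Delta_1$ and $\Delta_2$. Let $H(\omega)\in\{0,1\}$ be its count in (M4).

By (M2) and (M3), a trajectory from $x$ to $y$ follows the sets $C_i$ along some word and then enters the tube $e$. All the $R_i$ preserve the orientation given by $u$. Hence, for suitable lifts and orientations,
$$N(x,y;v)=\sum_\omega H(\omega)\,\omega,\tag{4.1}$$
where each word is read as an element of $G$.

**Lemma 4.3.** *Let $\Delta$ be a vertical disc, $J\ge0$ and $\varepsilon>0$. There is a word $\omega$ in $a,b$ such that $\Gamma(\omega c^J)$ passes within $\varepsilon$ of $\Delta$.*

*Proof.* Pull $\Delta$ back $J$ times by $R_c$. Then pull it back $k$ times by $R_a$ or $R_b$, choosing the letter each time so that the result is vertical. Let $\omega$ be the word of these $k$ letters, in forward order. The gap between $\Gamma_0$ and the last disc is at most $13$ in absolute value.

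Consider one step, with a horizontal curve $\Gamma$ and a vertical disc $\Delta'=R_i^{-1}\Delta''$. The segment $PP'$ defining their gap is parallel to the $h$-axis and lies in $C_i$. Its image joins a point of $\Gamma i$ to a point of $\Delta''$. Its length is multiplied by at most $3/4+\eta$ if $i\in\{a,b\}$, and by at most $2+\eta$ if $i=c$.

For small $\eta$, the absolute value of the gap is therefore multiplied by at most $0.9$ and $3$ respectively. The final gap is at most $13\cdot0.9^k\cdot3^J$, which tends to zero as $k\to\infty$. □

### D. Proof of assertion (4)

*Proof of (a).* Let $v\in\mathcal O$. Apply Lemma 4.3 to the disc $\{u=3,\ h=3/2\}$. For each $J$ we get a word $\omega_J$ such that $\Gamma(\omega_Jc^J)$ has height within $1/10$ of $3/2$. Thus
$$H(\omega_Jc^J)=1.$$

The function $\phi_c$ is increasing and equals $2h$ on $[-3,3]$. So deleting a final letter $c$ halves the height, up to $O(\eta)$. For $j\le J-2$ the curve $\Gamma(\omega_Jc^j)$ therefore lies in $\{|h|<1/2\}$, and
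$$H(\omega_Jc^j)=0.$$

The homomorphism $\varphi$ identifies the words in $a,b,c$ with the positive words of $F$. By (4.1), $N_\omega=H(\omega)t^{-\xi(\omega)}$. In the matrix of Lemma 4.1, take the rows $\omega_J$ and the columns $c^j$ with $J$ and $j$ even. This submatrix is triangular with nonzero diagonal, so its rank is infinite. Hence $N(x,y;v)$ is not rational. □

*Proof of (b).* By (4.1), $\nu(x,y;v)=\sum_\omega H(\omega)t^{-\xi(\omega)}$. We first show that this series is not constant near any $v\in\mathcal O$.

Perturb $v$ just below $Q$, over the middle of the slab $e$, so as to raise $\Delta_2$ by a small $\varepsilon$ while keeping $\Delta_1$ fixed. The curves $\Gamma(\omega)$ do not change. Choose $\varepsilon$ outside the countable set for which one of them meets the new disc.

No $H(\omega)$ decreases. By Lemma 4.3, applied with $J=0$ to $\Delta_2$ raised by $\varepsilon/2$, some $H(\omega)$ increases. Hence some coefficient of $\nu$ increases. This coefficient involves only finitely many words, so it keeps its new value after a further small perturbation which restores transversality.

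Now consider the gradients near $v$ which agree with $v$ on a fixed small closed neighborhood of $S(f)$, with the $C^\infty$ topology. They form a Baire space in which the transversal gradients are residual. Each coefficient of $\nu$ is locally constant on the transversal gradients. By the preceding paragraphs, the set on which $\nu$ equals any given series is nowhere dense.

Only countably many series are algebraic over $\mathbf Q(t)$. So $\nu$ is transcendental on a residual subset. This proves (b) and completes the proof of the Main Theorem. □
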